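\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}
\def\le{\leqslant}\def\ge{\geqslant}
\def\SL{\mathrm{SL}}\def\PSL{\mathrm{PSL}}\def\GL{\mathrm{GL}}
\def\tr{\operatorname{Tr}}\def\sgn{\operatorname{sgn}}\def\im{\operatorname{Im}}
\def\Ad{\operatorname{Ad}}\def\Aut{\operatorname{Aut}}\def\Fix{\operatorname{Fix}}
\def\sym{\operatorname{Sym}}
\def\G{\Gamma}\def\SS{\Sigma}\def\g{\gamma}\def\ss{\sigma}\def\e{\varepsilon}
\def\HH{\mathcal{H}}\def\oH{\overline{\mathcal{H}}}\def\LL{\mathcal{L}}\def\BB{\mathcal{B}}
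\def\wg{\widetilde{\Gamma}}\def\bsh{\backslash}\def\la{\langle}\def\ra{\rangle}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\title[Trace formula for Hecke operators]{On the trace formula for Hecke operators\\ on lattices in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a trace formula for Hecke operators on the cohomology of any lattice in a Lie group with finitely many components. The coefficients may be any finite dimensional module over a field in which the orders of the finite subgroups are invertible. The formula is a sum over the conjugacy classes in the double coset, each weighted by the sign of its discriminant times the Euler characteristic of its centralizer. It also holds for all arithmetic groups, and for $S$-arithmetic subgroups of reductive groups over number fields. This extends a theorem of Popa for subgroups of the modular group, confirms the coefficients he predicted for Fuchsian groups, and answers his question about groups of higher rank.
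\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\G$ be a lattice in a Lie group $G$, and let $\SS$ be a double coset of $\G$ in its commensurator. By a \emph{$\SS$-module} we mean a finite dimensional right $\G$-module~$V$ with linear maps $v\mapsto v|\ss$, for $\ss\in\SS$, such that $v|(\g\ss\g')=((v|\g)|\ss)|\g'$ for $\g,\g'\in\G$. The double coset defines a Hecke operator $[\SS]$ on cohomology, with Lefschetz number
\[\LL(\SS,V):=\sum_p(-1)^p\tr([\SS],H^p(\G,V))\,.\]
In this paper we show that
\be\label{TF}
\LL(\SS,V)=\sum_{X\subset\SS}\e_\G(X)\,\tr(g_X,V)\,,\qquad
\e_\G(X)=\sgn D(g_X)\cdot\chi(\G_{g_X})\,.
\ee
Here $X$ runs over the $\G$-conjugacy classes in $\SS$, with representatives $g_X$. The number $D(g)$ is the Weyl discriminant of $g$, and $\chi(\G_g)$ is the Euler characteristic of the centralizer of $g$ in $\G$.

Popa~\cite{P1}, building on joint work with Zagier~\cite{PZ}, proved this formula for finite index subgroups of $\G_1=\SL_2(\Z)$, for double cosets with $|\G\bsh\SS|=|\G_1\bsh\G_1\SS|$, and for twists of $\sym^{k-2}\C^2$ by a character. He expected it to hold for all Fuchsian groups of the first kind and all double cosets. He also asked whether it holds for arbitrary modules and in higher rank, with suitable coefficients. In~\cite{P2} he obtained an expansion of $\LL(\SS,V)$ over conjugacy classes for Fuchsian groups, under restrictions in the cocompact case. The value of its coefficients in general, and the extension to other arithmetic groups, were left open there.

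We give three examples. If $G=\PSL_2(\R)$ and $g$ is elliptic or hyperbolic, then $D(g)=4-\tr(g)^2$ and $\chi(\G_g)=1/|\G_g|$, while $\chi(\G)$ is $-1/2\pi$ times the area of a fundamental domain. So $\e_\G(X)$ is the coefficient predicted in~\cite{P2}, and the negative of the one in~\cite{P1}. By the Eichler--Shimura isomorphism, \eqref{TF} extends \cite[Thm.~1]{P1} to every Fuchsian group of the first kind and every double coset, with $H^0$ and~$H^2$ giving the extra term in weight two.

If $G=\PSL_2(\C)$, all signs are positive and $\chi(\G)=0$. Hence for every Kleinian lattice, $\LL(\SS,V)$ is the sum of $\tr(g,V)/|\G_g|$ over the classes with finite centralizer.

Finally let $\G=\SL_3(\Z)$, let $\SS$ consist of the integral matrices of determinant~$2$, and let $V=\Q$. Only $H^0$ is nonzero, so $\LL(\SS,V)=|\G\bsh\SS|=7$. The classes which contribute have characteristic polynomial $(x-1)(x^2-tx+2)$ or $(x-2)(x^2-tx+1)$ with $|t|\le2$, or $(x+2)(x^2-1)$. In terms of Hurwitz class numbers, with $H(0)=-1/12$, formula~\eqref{TF} reads
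\[7=\frac12\sum_{|t|\le2}(3-t)H(8-t^2)+\frac12\sum_{|t|\le2}(5-2t)H(4-t^2)-\frac32=6+\frac52-\frac32\,.\]

There is a large literature on Lefschetz numbers of Hecke operators. For modular forms on Fuchsian groups the traces can be computed analytically, as in~\cite{O}. For reductive groups and algebraic modules, $\LL(\SS,V)$ was computed by Franke~\cite{F} and by Goresky, Kottwitz and MacPherson~\cite{GKM} for congruence subgroups, and by Goresky and MacPherson~\cite{GM} for neat arithmetic subgroups. These formulas are sums over Levi or parabolic subgroups. Weselmann~\cite{We} gives a twisted formula, and Rohlfs~\cite{Ro} treats automorphisms of finite order. In the cases covered by these works we claim at most the form of the answer. Note that algebraic modules cannot separate $\G$-classes which are conjugate in $G$, so they do not determine the individual coefficients.

Bewersdorff~\cite{Be} obtained an expansion over conjugacy classes with coefficients independent of $V$ (see also~\cite{Ma}). For $\SS=\G$, formula~\eqref{TF} goes back to Bass~\cite{Ba} and Brown~\cite{Br1} for a large class of groups; see also~\cite{Ho}, and~\cite{CM} for the use of $L^2$-Euler characteristics. The link between Popa's coefficients and Brown's formula was pointed out in~\cite{PZ}.

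Our proof treats one conjugacy class at a time. In Section~\ref{s2} we define its coefficient as a trace of Reidemeister or Hattori--Stallings type, and we prove an analogue of the product formula of Nielsen theory~\cite{Y}. In Section~\ref{s3} we compute the coefficient for semisimple groups as a fixed point index on the Borel--Serre space. The use of this space, and of the directions at its boundary which are expanded or contracted, is familiar from the topological trace formula of Harder and of~\cite{Be,GM,We}. The point here is that for a single element $g$ at most one component of the fixed point set contributes, and this component is a classifying space for $\G_g$.

\subsection{Statement of results}
For an endomorphism $B$ of a real vector space, let
\[s(B)=(-1)^m,\]
where $m$ is the number of real eigenvalues of $B$ greater than $1$, counted with multiplicity. For $g$ in a Lie group we put $D(g)=\prod(1-\lambda)$, the product being over the eigenvalues $\lambda\ne1$ of $\Ad g$. Thus $\sgn D(g)=s(\Ad g)$.

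A lattice need not be virtually torsion-free, so we let $\chi(H)$ be the $L^2$-Euler characteristic of a group $H$. It is defined when the $L^2$-Betti numbers have a finite sum. We use only the following properties~\cite{CG,L}, which determine it for all the centralizers that occur.
\begin{itemize}
\item It is the usual Euler characteristic if $H$ has a finite classifying space.
\item We have $\chi(H')=[H:H']\chi(H)$ for $H'$ of finite index, and $\chi(H/E)=|E|\chi(H)$ for $E$ finite and normal. In both cases one side is defined if the other is.
\item We have $\chi(H)=0$ if $H$ has an infinite amenable normal subgroup.
\end{itemize}
In particular $\chi(H)=1/|H|$ for $H$ amenable, with $1/\infty=0$. Let $R_\G\subset\Q$ be the ring generated by the inverses of the orders of the finite subgroups of $\G$.

\begin{thm}\label{T1}
Let $\G\subset\wg\subset G$ be as in one of the following cases.
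\begin{enumerate}
\item[(a)] $G$ is a Lie group with finitely many components, $\G$ is a lattice, and $\wg$ is its commensurator.
\item[(b)] $\mathbf G$ is a linear algebraic group over a number field $K$, $G=\mathbf G(K\otimes\R)$, $\wg=\mathbf G(K)$, and $\G$ is an arithmetic subgroup.
\item[(c)] As in \emph{(b)}, but $\mathbf G$ is connected reductive and $\G$ is $S$-arithmetic, for a finite set $S$ of finite places.
\end{enumerate}
Let $\SS\subset\wg$ be any double coset of $\G$. Then the numbers $\e_\G(X)$ for $X\subset\SS$ lie in~$R_\G$, and all but finitely many vanish. Formula~\eqref{TF} holds for every $\SS$-module $V$ over a field which is an $R_\G$-algebra.
\end{thm}

The finite dimensionality of $\bigoplus_pH^p(\G,V)$ is part of the statement. The double coset can also be taken outside $G$.

\begin{thm}\label{T2}
Let $\G$ be a lattice in a connected Lie group $G$, and let $\SS=\G g\G$, where $g$ commensurates $\G$ inside an arbitrary group containing $\G$. Assume one of the following.
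\begin{enumerate}
\item[(i)] There is $\phi\in\Aut G$ with $g\lambda g^{-1}=\phi(\lambda)$ for all $\lambda\in\G\cap g^{-1}\G g$.
\item[(ii)] $\G$ has nondiscrete image in every quotient of $G$ isomorphic to $\PSL_2(\R)$.
\end{enumerate}
Then the conclusions of Theorem~\ref{T1} hold with $\e_\G(X)=\pm\chi(\G_{g_X})$, for signs independent of $V$. In case \emph{(i)} the sign for the class of $g$ is $s(d\phi\,|\,\mathfrak g/\mathfrak c)$, where $\mathfrak c$ is the Lie algebra of the largest compact connected normal subgroup of $G$.
\end{thm}

The sign in case (ii) is given in~\eqref{signii}. Remark~\ref{sharp} shows that the theorem is false if neither (i) nor (ii) is assumed. It also shows that Theorem~\ref{T1} is false for finitely generated discrete groups of infinite covolume.

As an application we vary the level. Let $\G_n$ be the principal congruence subgroup of level $n$ in $\G_1=\SL_d(\Z)$, and let $\varphi$ be Euler's function.

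\begin{thm}\label{T3}
Let $\ss=\operatorname{diag}(a_1,\dots,a_d)$ with integers $a_1>\dots>a_d>0$. Let $\SS_n$ be the set of integral matrices of determinant $\det\ss$ which are congruent to $\ss$ modulo $n$, a finite union of double cosets of $\G_n$. For all large $n$ prime to $\prod_{i<j}(a_i-a_j)$, and every finite dimensional $\GL_d(\Q)$-module $V$ in characteristic zero,
\[\LL(\SS_n,V)=\Big(\frac{\varphi(n)}2\Big)^{d-1}\tr(\ss,V)\prod_{i<j}(a_j-a_i)\,.\]
\end{thm}

For $d=2$ this gives the limit formula (1.3) of~\cite{P1}. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{s4}, and Theorem~\ref{T3} in Section~\ref{s5}.

\section{A trace formula on the cohomology of groups of type FP}\label{s2}

In this section $\G$ is any group, and $g$ is an element of a larger group which commensurates $\G$. We put $\Lambda=\G\cap g^{-1}\G g$, a finite index subgroup containing $\G_g$. We will use that
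\be\label{delta}
\text{for $\lambda\in\Lambda$, the element $\delta(\lambda)=g\lambda^{-1}g^{-1}\lambda\in\G$ determines the coset $\G_g\lambda$.}
\ee

\subsection{The index of a conjugacy class}
Let $R$ be a subring of $\Q$. We call an $R$-linear map $f$ between left $R\G$-modules \emph{$g$-linear} if $f\lambda=(g\lambda g^{-1})f$ for $\lambda\in\Lambda$.

A free module with a finite $R\G$-basis $(e_j)$ has the $R$-basis $E=\{\g e_j\}$. We write $\la x,e\ra$ for the coefficient of $e\in E$ in $x$. For a $g$-linear endomorphism $f$ we define
\be\label{tau}
\tau(f)=\sum_{e\in\G_g\bsh E}\la fe,e\ra\,.
\ee
For any $g$-linear map $f$ between such modules we have $\la f\lambda e',\lambda e\ra=\la fe',\delta(\lambda)e\ra$. By~\eqref{delta}, each $\Lambda$-orbit of pairs $(e',e)$ contains only finitely many $\G_g$-orbits with $\la fe',e\ra\ne0$. Hence the sum~\eqref{tau} is finite. Similarly, let $u$ be $\G$-linear and let $w$ be $g$-linear in the opposite direction. The pairs with $\la ue,e'\ra\ne0$ form finitely many $\Lambda$-orbits, so
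\[\tau(wu)=\sum_{(e,e')\in\G_g\bsh(E\times E')}\la ue,e'\ra\la we',e\ra=\tau(uw)\]
is a finite sum. Therefore $\tau$ is independent of the basis. It extends to finitely generated projective modules, by letting $f$ vanish on a complement in a free module, and the identity $\tau(wu)=\tau(uw)$ still holds.

Assume that $\G$ is of type FP over $R$, namely that $R$ has a resolution $P$ of finite length by finitely generated projective $R\G$-modules. Since $P$ is projective over $R\Lambda$, there is a $g$-linear chain map $f:P\to P$ lifting the identity of $R$, unique up to $g$-linear homotopy. By the trace identity, the \emph{index}
\[i(\G,g)=\sum_p(-1)^p\tau(f_p)\in R\]
is independent of $f$ and $P$. It is also unchanged when $R$ is enlarged. The same $P$ and $f$ serve for a finite index subgroup $\G'$, so~\eqref{tau} gives
\be\label{fin}
i(\G',g)=[\G_g:\G'_g]\;i(\G,g)\,.
\ee

\begin{prop}\label{p21}
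Let $\G$ be of type FP over $R$, and let $\SS=\G g\G$. Then $i(\G,\ss)$ depends only on the $\G$-conjugacy class of $\ss\in\SS$, and it vanishes for all but finitely many classes. For a $\SS$-module $V$ over a field which is an $R$-algebra,
\[\LL(\SS,V)=\sum_{X\subset\SS}i(\G,g_X)\tr(g_X,V)\,.\]
\end{prop}
\begin{proof}
The rule $f_{\g g\g'}=\g f\g'$ defines a $\ss$-linear chain map $f_\ss$ for each $\ss\in\SS$. The cohomology is computed by the finite dimensional complex of $R$-linear maps $c:P\to V$ with $c(\g x)=c(x)|\g^{-1}$. The Hecke operator, which is the composition of restriction, conjugation by $g$ and transfer, is induced by
\[(c|[\SS])(x)=\sum_{\ss\in\G\bsh\SS}c(f_\ss x)|\ss\,.\]
To compute its trace on $p$-cochains we may extend $f_p$ by zero, and so assume that~$P_p$ has a basis $(e_j)$. Then
\[(c|[\SS])(e_j)=\sum_l\sum_{\ss\in\SS}\la f_\ss e_j,e_l\ra\,c(e_l)|\ss\,,\]
and the sum is finite because $\G\bsh\SS$ is finite. So the trace is $\sum_\ss\sum_j\la f_\ss e_j,e_j\ra\tr(\ss,V)$. The coefficients of the conjugates $\g^{-1}\ss\g$ of a given $\ss$ add up to
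\[\sum_{\g\in\G_\ss\bsh\G}\sum_j\la f_\ss\g e_j,\g e_j\ra\,,\]
which is the trace~\eqref{tau} of $f_\ss$ in degree $p$. Now take the alternating sum over $p$.
\end{proof}

\subsection{Extensions}
It remains to compute the index, and for this we take $R=\Q$.

\begin{lemma}\label{filt}
Let $F$ be a resolution of $\Q$ of finite length by permutation modules $F_p=\Q[B_p]$, where $\G\bsh B_p$ is finite. Assume that each stabilizer $\G_b$ is of type FP over $\Q$ and is commensurated by $g$. Let $\bar f$ be a $g$-linear chain map of $F$ lifting the identity of $\Q$. Then $\G$ is of type FP over $\Q$, and
\[i(\G,g)=\sum_p(-1)^p\sum_{b\in\G_g\bsh B_p}\la\bar fb,b\ra\;i(\G_b,g)\,,\]
with finitely many nonzero terms.
\end{lemma}
\begin{proof}
We use the construction of Wall~\cite{Wa}. Inducing from the stabilizers gives a finite projective resolution $D^p=\bigoplus_{b\in B_p}P(b)$ of $F_p$. Here $\G$ permutes the summands, and $P(b)$ is a finite projective resolution of $\Q$ over $\G_b$.

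We construct complexes $D^0=C^0\subset C^1\subset\cdots$ with compatible surjective quasi-isomorphisms $\theta:C^p\to F_{\le p}$, such that $C^p/C^{p-1}$ is $D^p$ shifted by $p$. Given $C^{p-1}$, consider the chain map from $D^p$, shifted by $p-1$, to $F_{\le p-1}$ defined by $F_p\to F_{p-1}$. It lifts to $C^{p-1}$, and we let $C^p$ be the mapping cone of the lift. The last of these complexes is a finite projective resolution $C$ of $\Q$.

The complex $C^p/C^{p-1}$ is projective over $\Q\Lambda$, and $\theta:C^p\to F_{\le p}$ is onto with acyclic kernel. By induction on $p$ we therefore obtain a $g$-linear chain map $f$ of $C$ with $f(C^p)\subset C^p$ and $\theta f=\bar f\theta$. Its trace is the sum of the traces of the maps it induces on the quotients $C^p/C^{p-1}$. The block $P(b)\to P(b)$ of such a map is a $g$-linear chain map for the group $\G_b$, which lifts multiplication by $\la\bar fb,b\ra$. So its alternating trace is $\la\bar fb,b\ra\,i(\G_b,g)$. The lemma follows on grouping the terms of~\eqref{tau} according to the $\G_g$-orbit of $b$.
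\end{proof}

We say that $(\G,g)$ \emph{has sign} $s\in\{\pm1\}$ if $\G$ is of type FP over $\Q$, $\chi(\G_g)$ is defined, and
\[i(\G,g)=s\cdot\chi(\G_g)\,.\]
By~\eqref{fin}, this property passes to subgroups and overgroups of finite index. In particular a finite group has sign $+1$.

\begin{prop}\label{ext}
Let $\pi:\G\to Q$ be onto, with amenable kernel $N$ commensurated by $g$. Assume that $Q$ has a finite classifying space. Let $\bar g$ commensurate $Q$ inside a larger group, with $\pi(g\lambda g^{-1})=\bar g\pi(\lambda)\bar g^{-1}$ for $\lambda\in\Lambda$. If $(N,g)$ has sign $s_1$ and $(Q,\bar g)$ has sign $s_2$, then $(\G,g)$ has sign $s_1s_2$.
\end{prop}
\begin{proof}
We apply Lemma~\ref{filt} to a finite free resolution $F$ for $Q$ and a $\bar g$-linear chain map $\bar f$. All the stabilizers equal $N$. If $N_g$ is infinite, then $i(N,g)=0$, so $i(\G,g)=0$. Also $\chi(\G_g)=0$, since $N_g$ is an infinite amenable normal subgroup of $\G_g$.

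Let $N_g$ be finite, so that $i(N,g)=s_1/|N_g|\ne0$. We claim that $m=[Q_{\bar g}:\pi(\G_g)]$ is finite. The image of $\Lambda'=\Lambda\cap\pi^{-1}(Q_{\bar g})$ has finite index in $Q_{\bar g}$. For $\lambda\in\Lambda'$ we have $\lambda^{-1}g\lambda\in Ng$, and $i(N,\lambda^{-1}g\lambda)=i(N,g)\ne0$ because $\lambda$ normalizes $N$. By Proposition~\ref{p21}, these elements lie in finitely many $N$-conjugacy classes. The $N$-class of $\lambda^{-1}g\lambda$ determines the coset $\pi(\G_g)\pi(\lambda)$, which proves the claim. The lemma now gives
\[i(\G,g)=m\,i(N,g)\,i(Q,\bar g)=s_1s_2\,\frac{m\,\chi(Q_{\bar g})}{|N_g|}=s_1s_2\,\chi(\G_g)\,.\qedhere\]
\end{proof}

\section{A trace formula for lattices in semisimple groups}\label{s3}

\subsection{Fixed point indices}
We use the fixed point index on Euclidean neighborhood retracts~\cite{D}. It is additive, homotopy invariant, and multiplicative in products. It does not change on restricting to a subpolyhedron containing the image of the map. For a self-map of a compact polyhedron it equals the Lefschetz number.

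The first lemma adapts to commensurations the classical description of the Reidemeister trace by fixed point classes.

\begin{lemma}\label{top}
Let $\G$ act freely and simplicially on a contractible complex $Y$ with compact quotient, and let $g$ commensurate $\G$. Let $h:Y\to Y$ be continuous, with $h(\lambda y)=g\lambda g^{-1}h(y)$ for $\lambda\in\Lambda$. Then $\G_g\bsh\Fix(h)$ is a compact open subset of the fixed point set of the induced map of $\G_g\bsh Y$, and its index is $i(\G,g)$.
\end{lemma}
\begin{proof}
Write $Y=\Lambda\Omega$ with $\Omega$ compact. If $\lambda\omega$ is fixed by $h$, then $h(\omega)=\delta(\lambda)\omega$, so $\delta(\lambda)$ lies in a finite set. Compactness follows from~\eqref{delta}. The image of $y$ is fixed in $\G_g\bsh Y$ when $h(y)=\g y$ for some $\g\in\G_g$. This $\g$ is locally constant, which gives openness. The same arguments apply to an equivariant homotopy, so the index is constant along it. Since $\Lambda$ acts freely and $Y$ is contractible, any two maps $h$ as in the statement are equivariantly homotopic. We may therefore choose~$h$.

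Start with a cellular $h$, and fix $0<c<1/(1+\dim Y)$. Precompose $h$ with the map which replaces each barycentric coordinate $t$ by $\max(t-c,0)$ and then rescales the sum to $1$. The new $h$ maps a neighborhood of each skeleton $Y^p$ into $Y^p$. Hence the fixed points in an open $p$-simplex $e$ form a compact open subset $F_e$ of $\Fix(h)$, whose index can be computed in $Y^p$.

Collapse the complement of $e$ in $Y^p$ to a point. Then $h$ induces a self-map of the sphere $\bar e/\partial e$ of degree $\la h_*e,e\ra$, with Lefschetz number $1+(-1)^p\la h_*e,e\ra$. Its fixed points are $F_e$ and the base point, near which it is constant. So $F_e$ has index $(-1)^p\la h_*e,e\ra$, and the sum over the $\G_g$-orbits of simplices is $i(\G,g)$.
\end{proof}

\begin{cor}\label{ab}
For $B\in\GL_n(\Q)$, the pair $(\Z^n,B)$ has sign $s(B)$.
\end{cor}
\begin{proof}
Take $Y=\R^n$. If $1$ is not an eigenvalue, the centralizer is trivial and $h=B$ has one fixed point, of index $\sgn\det(1-B)=s(B)$. Otherwise the centralizer is infinite abelian, and $h(y)=By+v$ has no fixed points for $v\notin\im(1-B)$.
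\end{proof}

\begin{lemma}\label{corner}
Let $g$ be a self-map of a smooth manifold with corners, and let $F$ be a compact, connected, open subset of $\Fix(g)$. Assume that each point of $F$ is the origin of a chart with values in $\mathcal C=\R^m\times[0,\infty)^r$ in which $g$ is a linear map $B\oplus M$. Here $B$ is semisimple, and $M$ is a direct sum of blocks, each a cyclic permutation matrix times a \emph{multiplier} $\mu>0$.

Then $F$ is a manifold with corners, whose interior consists of the points at which no multiplier is $1$. The sign $s(dg)$, and the existence of a multiplier $\mu>1$, do not depend on the point of $F$. The index of $F$ is $0$ if there is a multiplier $\mu>1$, and it is $s(dg)\chi(F)$ otherwise.
\end{lemma}
\begin{proof}
In a chart write $z=u+v$, with $u\in\ker(1-g)$ and $v\in\im(1-g)$. The projection $z\mapsto u$ averages the coordinates in the blocks with $\mu=1$ and kills the other blocks, so it preserves $\mathcal C$. The set $F$ is given by $v=0$, and it has one boundary coordinate for each block with $\mu=1$. The eigenvalues of $dg$ and the multipliers other than $1$ are constant on $F$ within a chart. This proves everything except the value of the index.

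Choose a smooth vector field $\eta$ on $F$ which points strictly inward at the boundary and has only nondegenerate zeros. In a small chart extend it by $z\mapsto\eta(u)$; this extension nowhere points outward. A partition of unity gives a compactly supported extension to the whole manifold which nowhere points outward. Its flow $\psi_t$ is defined for $t\ge0$ and preserves $F$. In each of finitely many small charts covering $F$, the $v$-component of $\psi_t(z)-z$ vanishes for $v=0$ and has derivative $O(t)$. Therefore
\be\label{est}
\text{the $v$-component of $g\psi_t(z)-z$ is $(g-1)v+O(t|v|)$.}
\ee
So for small $t$, the fixed points of $g\psi_t$ in a fixed neighborhood of $F$ lie on $F$. For small $t>0$ they are the zeros of $\eta$, and the index of $F$ is the sum of their indices.

A zero of $\eta$ is interior to $F$. In a chart centered there we have $\mathcal C=\ker(1-g)\times\mathcal C'$, with $\mathcal C'=\im(1-B)\times[0,\infty)^r$. By~\eqref{est}, the linear homotopy from $g\psi_t$ to the map $(u,v)\mapsto(\psi_tu,gv)$ has no fixed points near the origin other than the origin. So the index of the zero is its index for $\psi_t|_F$, times the index of $g$ on $\mathcal C'$.

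The factor $\im(1-B)$ of $\mathcal C'$ contributes $s(B)$. A block with $\mu<1$ contributes $1$, by the homotopy $x\mapsto aMx$ for $0\le a\le1$. A block with $\mu>1$ contributes $0$, since for $a>0$ the map $x\mapsto Mx+a(1,\dots,1)$ strictly increases the sum of the coordinates. If no multiplier exceeds $1$ then $s(B)=s(dg)$. Finally, the indices of $\psi_t|_F$ add up to~$\chi(F)$.
\end{proof}

\subsection{The Borel--Serre space}
In the rest of this section $G$ is a connected semisimple Lie group with trivial center and no compact factors, viewed as the identity component of $\Aut G$. Let $\HH$ be its symmetric space. Our goal is the following.

\begin{prop}\label{ss}
If $\G$ is a lattice in $G$ and $g\in\Aut G$ commensurates $\G$, then $(\G,g)$ has sign $s(\Ad g)$.
\end{prop}

Passing to a finite index subgroup, we assume that $\G$ is torsion-free, and that it is a product of irreducible lattices in factors of $G$. These factors are permuted by $g$. By the arithmeticity theorem of Margulis (see~\cite[Ch.~5]{Mo}), an irreducible lattice is of one of three types.
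\begin{enumerate}
\item It is cocompact.
\item It is not cocompact, and the group has real rank one. By~\cite{GR} there is an invariant family of disjoint open horoballs on whose complement the lattice acts cocompactly. Their centers are the cusps. The lattice meets the unipotent radical of the stabilizer of a cusp in a lattice.
\item It is not cocompact, and the group has higher rank. Then the group is $\mathbf G(\R)^0$ for an adjoint $\Q$-group $\mathbf G$, and the lattice is arithmetic. By Borel density, an automorphism commensurating it is defined over $\Q$.
\end{enumerate}
The \emph{cuspidal} parabolic subgroups are the group itself, the stabilizers of the cusps in type (2), and those defined over $\Q$ in type (3). For a reducible lattice we take products of these.

We use the construction of Borel and Serre~\cite{BS} in type (3), and we add a horosphere at each cusp in type (2). Taking products gives a contractible manifold with corners
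\[\oH=\bigsqcup_{P\text{ cuspidal}}e(P)\,,\qquad e(G)=\HH\,,\]
on which $\G$ acts freely and properly, with compact triangulable quotient. It depends only on the commensurability class of $\G$, so $g$ acts on it.

We recall its charts. A point $x\in\HH$ determines a Langlands decomposition $P=N_PM_PA_P$ (the rational one in type (3)), with $M_PA_P$ stable under the Cartan involution at $x$. Let $\Delta_P$ be the set of simple roots of $A_P$ in $N_P$, and let $\HH_P=M_Px$, a totally geodesic subspace. The map $(n,z,a)\mapsto naz$ identifies $N_P\times\HH_P\times A_P$ with~$\HH$. In the coordinates $t_\alpha=a^{-\alpha}$ it extends to an open embedding
\[N_P\times\HH_P\times[0,\infty)^{\Delta_P}\longrightarrow\oH\,,\]
and $e(P)$ is the set $t=0$. The projection $\HH\to e(P)$ is independent of $x$, and its fiber through $x$ is the flat $A_Px$.

\subsection{The fixed points of $g$}
Let $y\in e(P)$ be fixed by $g$. Then $g$ normalizes $P$, and it acts as a Euclidean isometry on the flat above $y$. Choose the base point $x$ in this flat with minimal displacement. Then $gx=\exp(H)x$ with $H\in\mathfrak a_P$, and $k=\exp(-H)g$ fixes both $x$ and $H$. Thus $g=k\exp H$ is the Jordan decomposition of $g$ into elliptic and hyperbolic parts, and $H$ depends only on $g$. The element $k$ normalizes $N_P$, $M_P$ and $A_P$, and it permutes $\Delta_P$. In the chart we have
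\[g\,(n,z,(t_\alpha))=\big(gng^{-1},\;kz,\;(e^{-\alpha(H)}t_{k^{-1}\alpha})\big)\,.\]
In exponential coordinates on $N_P$ and normal coordinates on $\HH_P$ this map is linear. It has the form required in Lemma~\ref{corner}, with multipliers $e^{-\alpha(H)}$.

Let $F^+\subset\oH$ be the set of fixed points at which no multiplier exceeds $1$. It is a union of components of $\Fix(g)$. By Lemmas~\ref{top} and~\ref{corner}, $\G_g\bsh F^+$ is a compact manifold with corners, and $i(\G,g)$ is its fixed point index.

Assume that $F^+\ne\emptyset$, and let $y\in e(P)$ be an interior point of $F^+$. Then $\alpha(H)>0$ for all $\alpha\in\Delta_P$. So the Lie algebra of $P$ is the sum of the eigenspaces of $\operatorname{ad}H$ with eigenvalue $\ge0$, and that of $N_P$ is the sum of those with eigenvalue $>0$. In particular $P$ is determined by $g$. As $g$ fixes only the identity of $N_P$, the interior of $F^+$ is $\{1\}\times\HH_P^k\subset e(P)$. The fixed set $\HH_P^k$ is convex, so $F^+$ is contractible, and $\G_g\bsh F^+$ is a compact classifying space for $\G_g$. For both $dg$ and $\Ad g$, the eigenvalues of modulus greater than $1$ are those of $\Ad g$ on $\mathfrak n_P$. Lemma~\ref{corner} gives
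\[i(\G,g)=s(\Ad g)\,\chi(\G_g)\,.\]

If $F^+=\emptyset$ then $i(\G,g)=0$, and the next lemma finishes the proof of Proposition~\ref{ss}. We need one more fact. For a connected Lie group $Z$, let $Z_{ss}$ be its largest semisimple quotient with trivial center and no compact factors. Let $A(Z)$ be the kernel of $Z\to Z_{ss}$, which is amenable. By results of Auslander and Wang (see~\cite{Ge} and \cite[Ch.~V, VIII]{R}),
\be\label{rad}
\text{a lattice in $Z$ meets $A(Z)$ in a lattice, and maps onto a lattice in $Z_{ss}$.}
\ee

\begin{lemma}
If $F^+=\emptyset$, then $\G_g$ has an infinite amenable normal subgroup.
\end{lemma}
\begin{proof}
Both $F^+$ and $\G_g$ are products over the cycles in which $g$ permutes the factors, so we may assume that there is one cycle, of length $m$. Projection to the first factor identifies $F^+$ with the corresponding set for $g^m$. It identifies $\G_g$ with a finite index subgroup of the centralizer of $g^m$ in the first lattice. So we may assume that $\G$ is irreducible. Note that $g$ has no fixed point in $\HH$, since such a point would lie in $F^+$.

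\emph{Type} (1). Let $Z$ be the centralizer of $g$ in $G$, and write $G=\G\Omega$ with $\Omega$ compact. If $\g\omega\in Z$, then $\g^{-1}g\g=\omega g\omega^{-1}$ lies in a fixed compact subset of the closed discrete set $\G g\G$. So $\g$ lies in finitely many cosets of $\G_g$, and $\G_g$ is cocompact in $Z$. The group $Z$ has finitely many components, and a power of $g$ is central in $Z^0$. As $g$ has no fixed point in $\HH$, its powers are unbounded, so $A(Z^0)$ is not compact. By~\eqref{rad} the subgroup $\G_g\cap A(Z^0)$ is infinite, and it is amenable and normal in $\G_g$.

\emph{Type} (2). The isometry $g$ is parabolic or axial. Let $\xi$ be its unique, respectively its attracting, fixed point at infinity. The group $\G_g$ fixes $\xi$, so it is amenable. Suppose that it is finite. The displacement of $g$ is bounded on a ray towards $\xi$. If the ray met the complement of the horoballs at arbitrarily large times, then $\g^{-1}g\g$ would lie in a fixed compact set for infinitely many $\g\in\G$. As $\G g\G$ is closed and discrete, $\G_g$ would be infinite. So the ray ends in one horoball, and $\xi$ is a cusp. Let $P$ be its stabilizer.

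Conjugation by $g$ commensurates the lattice $\G\cap N_P$, so its fixed subgroup in~$N_P$ is rational and meets $\G$ in a lattice. Since $\G_g$ is finite, this fixed subgroup is trivial. By induction on the central series, $n\mapsto gn^{-1}g^{-1}n$ then maps $N_P$ onto itself. Now $g$ acts on $e(P)\simeq N_P$ by $n\mapsto gng^{-1}n_0$ for some $n_0$, so it has a fixed point there. Thus $g$ preserves a geodesic ending at $\xi$, and it translates towards $\xi$. The fixed point therefore lies in $F^+$, a contradiction.

\emph{Type} (3). Let $\mathbf T$ be the identity component of the Zariski closure of $\la g\ra$. It is a commutative $\Q$-subgroup of $\mathbf G$, and $\G\cap\mathbf T$ is central in $\G_g$. Suppose that $\G\cap\mathbf T$ is finite. Then $\mathbf T$ has no unipotent part, so it is a torus. An arithmetic subgroup of its $\Q$-anisotropic part is cocompact~\cite{BH}, so this part has compact real points. Hence $g=k\exp H$, where $k$ is elliptic and fixes $H$, and $H$ lies in the real Lie algebra of the $\Q$-split part $\mathbf T_d$.

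Let $P$ be the parabolic subgroup defined by the eigenvalues $\ge0$ of $\operatorname{ad}H$, and let $L$ be the centralizer of $H$. Their Lie algebras are sums of weight spaces of $\mathbf T_d$, so both are defined over $\Q$. The weights vanishing on $H$ cut out a $\Q$-split subtorus which is central in $L$ and whose Lie algebra contains $H$. The set of points of minimal displacement for $\exp H$ is closed, convex and $k$-invariant, so it contains a point $x$ fixed by $k$. The Cartan involution at $x$ sends $H$ to $-H$, so it preserves $L$, and $H\in\mathfrak a_P$ for this base point. Then $gx=\exp(H)x\in A_Px$, and $\alpha(H)>0$ for $\alpha\in\Delta_P$. So the image of $x$ in $e(P)$ lies in $F^+$, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{s4}

We first show in each case that $(\G,g)$ has the stated sign.

\subsection{Lattices in connected groups}\label{s41}
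Let $\G$ be a lattice in a connected Lie group $G$, and put $A=A(G)$. Let $C$ be the largest compact connected normal subgroup of $G$, and let $U/C$ be the nilradical of $G/C$. It is simply connected, since its maximal torus is normal in $G/C$. The group $G/C$ has no nontrivial compact connected normal subgroups. By a theorem of Mostow (see~\cite[Thm.~1.3, Cor.~1.4]{Ge}), every lattice in such a group meets the nilradical in a lattice. So $\G\cap U$ is a lattice in $U$, and $\G$ has discrete image in $G/U$.

Let $U_j/C$, for $0\le j\le r$, be the upper central series of $U/C$. The Lie algebra of $A^0/U$ is the sum of a compact semisimple algebra and the central ideal $\mathfrak r/\mathfrak n$, where $\mathfrak r$ and $\mathfrak n$ are the radical and nilradical of $\mathfrak g/\mathfrak c$. So $A^0/U$ is the product of its maximal compact subgroup $U'/U$ and a vector group. We intersect $\G$ with the chain of characteristic subgroups
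\be\label{chain}
1\subset C=U_0\subset U_1\subset\dots\subset U_r=U\subset U'\subset A^0\subset A\subset G\,.
\ee
By~\eqref{rad} and \cite[Ch.~II]{R}, the successive quotients are:
\begin{itemize}
\item a finite group;
\item lattices in the vector groups $U_j/U_{j-1}$;
\item a finite group;
\item a discrete subgroup of the vector group $A^0/U'$;
\item a subgroup of $A/A^0$, the finitely generated center of the semisimple group $G/A^0$;
\item a lattice in $G_{ss}$.
\end{itemize}
Up to finite index, each quotient has a finite classifying space and is covered by Corollary~\ref{ab} or Proposition~\ref{ss}. The group $N=\G\cap A$ is virtually polycyclic.

Assume (i) of Theorem~\ref{T2}. Then $g$ commensurates each term of the chain in $\G$, and it acts on the quotients through $\phi$. The map $d\phi$ permutes the finitely many weights of the adjoint representation of $\mathfrak r$, whose common kernel is $\mathfrak n$. So it has finite order on $\mathfrak r/\mathfrak n$, and $\phi$ has finite order on $A^0/U'$. It follows also that all eigenvalues of $d\phi$ on $\mathfrak a/\mathfrak u$ have modulus $1$. A power of $\phi$ is inner on $G/A^0$, so $\phi$ has finite order on $A/A^0$.

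We now apply Proposition~\ref{ext} along the chain, passing to finite index subgroups where needed. The steps between $U$ and $A$ contribute the sign $+1$. Hence $(\G,g)$ has sign
\be\label{signi}
s(d\phi\,|\,\mathfrak u/\mathfrak c)\cdot s(d\phi\,|\,\mathfrak g/\mathfrak a)=s(d\phi\,|\,\mathfrak g/\mathfrak c)\,.
\ee

Assume (ii). By Borel density, a lattice in $G_{ss}$ has no nontrivial virtually solvable normal subgroup. So for $\G'$ of finite index in $\G$, the largest such subgroup of $\G'$ is $\G'\cap N$. Hence $g$ commensurates $N$, and it induces an isomorphism between two finite index subgroups of the lattice $\G/N\subset G_{ss}$. Since no factor $\PSL_2(\R)$ receives a discrete image of this lattice, the isomorphism extends to some $\bar g\in\Aut G_{ss}$. This is the strong rigidity theorem of Mostow, Prasad and Margulis~\cite[\S15.1]{Mo}.

Choose a torsion-free finite index subgroup $N'\subset N$ whose quotient by its Fitting subgroup is free abelian. The upper central series of the Fitting subgroup, followed by $N'$, is a chain with free abelian quotients $Q_j$. The commensurability classes of its terms do not change when $N'$ is replaced by a finite index subgroup. So $g$ commensurates them, and it induces elements $B_j\in\GL(Q_j\otimes\Q)$. By Proposition~\ref{ext}, $(\G,g)$ has sign
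\be\label{signii}
s(\Ad\bar g)\prod_js(B_j)\,.
\ee

\subsection{Cases (a) and (b) of Theorem~\ref{T1}}
In case (a) let $G_1=G^0$. In case~(b) we may assume $K=\Q$ by restriction of scalars, and we let $G_1$ be the identity component of the common kernel in $G^0$ of the $\Q$-characters of $\mathbf G^0$. In both cases $g\in\wg$ normalizes $G_1$, and $\G\cap G_1$ has finite index in $\G$ and is a lattice in $G_1$ (in case (b) by~\cite{BH}). By~\eqref{signi}, $(\G,g)$ has sign $s(\Ad g\,|\,\mathfrak g_1/\mathfrak c)$, where $C$ is formed in~$G_1$.

A power of $g$ lies in $G^0$. This connected group acts trivially on $\mathfrak g/\mathfrak g_1$, and by inner automorphisms on the compact group $C$. So the eigenvalues of $\Ad g$ on $\mathfrak g/\mathfrak g_1$ and on $\mathfrak c$ have modulus $1$, and the sign is $s(\Ad g)=\sgn D(g)$.

\subsection{Case (c) of Theorem~\ref{T1}}
Let $K_S=\prod_{v\in S}K_v$, and let $\BB$ be the extended Bruhat--Tits building of $\mathbf G(K_S)$, with an invariant cell structure subdivided barycentrically. It is a complete $\mathrm{CAT}(0)$ space. There are finitely many orbits of simplices, and the stabilizer of a simplex is compact open and fixes it pointwise. The stabilizers $\G_b$ are therefore arithmetic. We apply Lemma~\ref{filt} to the chain complex of $\BB$, with $\bar f=g$. By case (b),
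\be\label{Sar}
i(\G,g)=\sgn D(g)\sum_b(-1)^{\dim b}\,\chi(\G_b\cap\G_g)\,,
\ee
where $b$ runs over the $\G_g$-orbits of simplices of $\BB^g$. We show that the sum is $\chi(\G_g)$. We use the finiteness of class numbers~\cite{Bo}: for a $K$-subgroup $\mathbf H\subset\mathbf G$, the group $\G\cap\mathbf H$ has finitely many orbits on $\mathbf H(K_S)$ modulo a compact open subgroup.

Suppose that $g$ is not semisimple. For each $b$, a power of its unipotent part is a central element of infinite order in $\G_b\cap\G_g$, and the same holds for $\G_g$. So the sum and $\chi(\G_g)$ both vanish.

Suppose that $\BB^g$ is empty. Then $\la g\ra$ is unbounded in $\mathbf G(K_S)$, so $\mathbf T(K_S)$ is not compact, where $\mathbf T$ is the Zariski closure of $\la g\ra$. Hence $\G\cap\mathbf T$ is infinite. It is central in $\G_g$, so $\chi(\G_g)=0$.

Finally let $g$ be semisimple, with centralizer $\mathbf Z$, and let $\BB^g$ be nonempty, hence contractible. The conjugacy class of $g$ is closed, so the map $x\mapsto x^{-1}gx$ is proper on $\mathbf Z(K_S)\bsh\mathbf G(K_S)$. Therefore $\mathbf Z(K_S)$ has finitely many orbits of simplices in $\BB^g$, and so does $\G_g$. The group $\mathbf Z$ is reductive, so $\G_g$ and the groups $\G_b\cap\G_g$ have finite index subgroups with finite classifying spaces~\cite{BS,BS2}. The sum in~\eqref{Sar} is then $\chi(\G_g)$, by the formula for the Euler characteristic of a group acting cocompactly on a contractible complex~\cite[IX.7.3]{Br2}.

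\subsection{End of the proof}
In all cases $\G$ is of type $\mathrm{FP}_\infty$ over $\Z$. In case (c) this holds by~\cite{BS2}, and otherwise it follows from~\eqref{chain}, since the property is preserved by extensions and by commensurability. Also $\G$ acts with finite stabilizers on a contractible complex of finite dimension. In case (c) this follows from~\cite{BS2} and \cite[VIII.11.1]{Br2}. Otherwise we take an equivariant triangulation~\cite{I} of the quotient of $G$ by a maximal compact subgroup. The chains of this complex over $R_\G$ form a projective resolution of finite length. So $\G$ is of type FP over $R_\G$.

We can therefore apply Proposition~\ref{p21} with $R=R_\G$. The hypotheses on $g$ hold for every element of $\G g\G$, so we have shown that $i(\G,g_X)=\e_\G(X)$ for every class $X\subset\SS$. This proves Theorems~\ref{T1} and~\ref{T2}.\qed

\begin{remark}\label{sharp}
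Let $\Pi\subset\PSL_2(\C)$ be the fundamental group of the figure eight knot complement. Then $\Pi=\G\rtimes\la t\ra$ with $\G$ free of rank two, and $\SS=\G t$ is a double coset. The centralizer in $\Pi$ of a loxodromic $g\in\SS$ is infinite cyclic, and it injects into $\Pi/\G\simeq\Z$. Hence $\chi(\G_g)=1$.

Now diagonalize a loxodromic $\g\in\G$. As $t^2\ne1$, the diagonal entries of $t$ are not both zero, so $|\tr(t\g^n)|$ is unbounded for $n\in\Z$. Thus $\SS$ contains infinitely many classes with $\chi(\G_g)=1$, whereas $i(\G,g)=0$ for all but finitely many classes. So Theorem~\ref{T1} fails for the discrete subgroup $\G\subset\PSL_2(\C)$. Since $\G$ is isomorphic to a finite index subgroup of $\PSL_2(\Z)$, Theorem~\ref{T2} fails without (i) or (ii).
\end{remark}

\section{Proof of Theorem~\ref{T3}}\label{s5}

We apply Theorem~\ref{T1}(b) to $\GL_d$. Let $X$ be a $\G_1$-conjugacy class, and let $g\in X$. The number of cosets $A\in\G_n\bsh\G_1$ with $Ag_XA^{-1}$ in the $\G_n$-class of $g$ is $[(\G_1)_g:(\G_n)_g]$. The coefficient of this $\G_n$-class is $\e_{\G_1}(X)$ times the same number. Hence
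\[\LL(\SS_n,V)=\sum_X\e_{\G_1}(X)\,\tr(g_X,V)\cdot\#\{A\in\SL_d(\Z/n\Z):Ag_XA^{-1}\equiv\ss\}\,,\]
where $X$ runs over the $\G_1$-classes of integral matrices of determinant $\det\ss$.

Only finitely many $X$ have $\e_{\G_1}(X)\ne0$. So for large $n$, the classes which contribute have the characteristic polynomial of $\ss$. Such a $g_X$ is conjugate to $\ss$ over $\Q$, its centralizer in $\G_1$ is finite, and $\sgn D(g_X)=(-1)^{d(d-1)/2}$. The differences $a_i-a_j$ are units modulo $n$, so $(\Z/n\Z)^d$ is the direct sum of the eigenspaces of $g_X$, each free of rank one. The number of matrices $A$ is therefore the number of diagonal matrices in $\SL_d(\Z/n\Z)$, which is $\varphi(n)^{d-1}$.

It remains to sum $1/|(\G_1)_{g_X}|$ over these classes. Each $g_X$ preserves a unique rational flag on whose successive quotients it acts by $a_1,\dots,a_d$, and $\G_1$ is transitive on rational flags. So we count upper triangular integral matrices with diagonal $\ss$, modulo the upper triangular subgroup of $\G_1$, each orbit being weighted by the inverse order of a stabilizer. The unipotent subgroup acts freely. Reducing the entry $(i,j)$ modulo $a_i-a_j$, one superdiagonal at a time, shows that it has $\prod_{i<j}(a_i-a_j)$ orbits. It has index $2^{d-1}$ in the upper triangular subgroup, so the weighted count is $2^{1-d}\prod_{i<j}(a_i-a_j)$. The theorem follows.\qed

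\end{document}
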